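\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\abschnitt}[1]{\refstepcounter{section}\vspace{0.9cm}
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.5cm}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ende}{\hfill $\blacksquare$\par\vspace{0.3cm}}
\begin{document}

\begin{center}
{\Large\bf Periodic Points of Regular Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.} It is proved that, in all sufficiently high dimensions, Euclidean balls are the only periodic points of a regular translation invariant and rotation equivariant homogeneous Minkowski valuation, and that its normalized iterates carry every convex body with non-empty interior to a ball. The required dimension depends only on the regularity constant. All degrees $2\le i\le n-1$ are covered, and neither evenness nor monotonicity is assumed. A sharp isoperimetric inequality of Lutwak--Petty type for these valuations is deduced.
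\end{quote}

\abschnitt{Introduction}

Let $\mathcal K^n$ be the space of compact convex sets in $\mathbb R^n$. An operator $\Phi:\mathcal K^n\to\mathcal K^n$ is a \emph{Minkowski valuation} if the identity
\[\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L\]
between Minkowski sums holds for all $K,L$ with convex union. The work of Ludwig \bcite{Lud02,Lud05} shows that very few such operators are compatible with linear maps. Those compatible with rigid motions form an infinite dimensional cone. Its homogeneous members were represented as spherical convolutions by Kiderlen \bcite{Kid}, Schuster \bcite{Sch07,Sch10}, Schuster and Wannerer \bcite{SW15,SW18}, and Dorrek \bcite{Dor}.

One purpose of these representations is to extend the theory of projection bodies to the whole cone. By the class reduction of Schneider \bcite{Schn87} and Lutwak \bcite{Lut}, the basic isoperimetric problem for $\Phi$ leads to the following question: \emph{for which $K$ is $\Phi^2K$ homothetic to $K$?} For the projection body maps $\Pi_i$ this is Problem 4.6 in Gardner's book \bcite{Gar}. For $\Pi=\Pi_{n-1}$ the solutions include ellipsoids and the polytopes found by Weil \bcite{Weil}. Ortega-Moreno and Schuster \bcite{OS} proposed to show that for Minkowski valuations with smooth, positively curved values the only solutions are balls.

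In degree one the question is linear, and it was answered for monotone valuations in \bcite{Kid}. In higher degrees the results in the literature are local. Uniqueness in a small neighborhood of the ball was obtained for projection bodies by Saroglou and Zvavitch \bcite{SZ} and Ivaki \bcite{Iva17,Iva18}, and for large classes of Minkowski valuations in \bcite{OS} and by Brauner and Ortega-Moreno \bcite{BO}. Local convergence of the iterates is due to Ortega-Moreno \bcite{Ort}. Petty's conjecture on the volume of $\Pi K$ has recently been proved (see \bcite{OAI} for $n\ge4$ and for the three-dimensional theorem of Chen, Feng, Li, Xi, and Xu). That result identifies minimizers, whereas the present question concerns all critical points. The analogous question for intersection bodies was settled by continuous Steiner symmetrization \bcite{MSY,LX}, a tool which is not available here.

In this article we give a global answer in high dimensions, for all degrees at once and with no assumption on $K$. The proof has two stages. A central limit theorem for area measures first reduces the fixed point equation to a quadratic matrix equation. The convexity of the image of an $i$-dimensional ball (in the even case, the Klain body of \bcite{SW15}) leaves this equation only one admissible root, so that every solution is close to a ball in a weak sense. We then prove uniqueness in such a weak neighborhood, with estimates that do not deteriorate with the dimension.

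\abschnitt{Statement of principal results}

Throughout, $n\ge3$, $B$ is the Euclidean unit ball, $\kappa_n$ its volume, and $\sigma$ the uniform probability measure on $S^{n-1}$. We normalize mixed volumes, area measures, and intrinsic volumes by
\[\bar V=\frac{V}{\kappa_n},\qquad \bar S_a(K,\cdot)=\frac{S_a(K,\cdot)}{n\kappa_n},\qquad w_a(K)=\frac{V_a(K)}{V_a(B)}.\]
Thus $\bar S_a(K,\cdot)$ has total mass $w_a(K)$. Let $\mathbf{MVal}_i$ be the set of continuous, translation invariant, $\mathrm{SO}(n)$ equivariant Minkowski valuations homogeneous of degree $i$. The next result was proved for smooth even valuations in \bcite{SW15} and extended in \bcite{SW18,Dor}.

\begin{satz}[\cite{SW15,SW18,Dor}]
For $1\le i\le n-1$ and $\Phi\in\mathbf{MVal}_i$, there is a function $g$ on $[-1,1]$, integrable as a zonal function on $S^{n-1}$ and unique up to a linear function, such that for every $K\in\mathcal K^n$ and almost every $u\in S^{n-1}$,
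\begin{equation}\label{rep}
h(\Phi K,u)=\int_{S^{n-1}}g(u\cdot v)\,d\bar S_i(K,v).
\end{equation}
\end{satz}

One calls $g$ the \emph{generating function} of $\Phi$. If $\Phi B=B$, then $w_1(\Phi K)=w_i(K)$. We make the smoothness and curvature assumptions on $\Phi$ quantitative. Since $u\cdot v$ is typically of order $n^{-1/2}$, derivatives of $g$ are measured on that scale.

\vspace{0.3cm}
\noindent{\bf Definition} \emph{Let $0<\rho\le1$. We call $\Phi\in\mathbf{MVal}_i$ with $\Phi B=B$ \emph{$\rho$-regular} if
\begin{enumerate}
\item[(i)] $\Phi K=\Psi K+\rho\,w_i(K)B$ for some $\Psi\in\mathbf{MVal}_i$ and all $K\in\mathcal K^n$;
\item[(ii)] $g\in C^3([-1,1])$, $\ |g''|\le n/\rho$, and $\ |g'''|\le n^{3/2}/\rho$.
\end{enumerate}}

\begin{satz}\label{main}
For every $\rho\in(0,1]$ there is $n_0(\rho)$ with the following property. Let $n\ge n_0(\rho)$ and $2\le i\le n-1$, and let $\Phi\in\mathbf{MVal}_i$ be $\rho$-regular. If $K\in\mathcal K^n$ has dimension at least $i$, then $\Phi^2K$ is homothetic to $K$ if and only if $K$ is an $n$-dimensional Euclidean ball.
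\end{satz}

This determines the dynamics of $\Phi$ and solves its isoperimetric problem.

\begin{satz}\label{dyn}
Let $n$, $i$, and $\Phi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $\dim K\ge i$, then $\Phi^kK/w_1(\Phi^kK)\to B$ as $k\to\infty$. In particular, if $\Phi^kK$ is homothetic to $K$ for some $k\ge1$, then $K$ is a ball.
\item[(ii)] If $K$ has non-empty interior, then
\[\frac{V_{i+1}(\Phi K)}{V_{i+1}(B)}\ge\left(\frac{V_{i+1}(K)}{V_{i+1}(B)}\right)^{i},\]
with equality if and only if $K$ is a ball.
\end{enumerate}
\end{satz}

The valuations studied in \bcite{OS} are generated by support functions of bodies of revolution. We show in Section 4 that each of these, smooth or not, is within $O(\varepsilon+1/n)$ of a $c\varepsilon^2$-regular valuation, with absolute constants. Hence, as $n\to\infty$, the valuations covered by Theorems \ref{main} and \ref{dyn} form an $o(1)$-net of that entire class. In particular, they come arbitrarily close to $\Pi$, for which Theorem \ref{main} is false. Valuations not generated by any convex body are covered as well.

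The results do not answer the question for all regular valuations in a fixed dimension, and the proof gives no explicit value of $n_0(\rho)$. They also do not apply to projection body or mean section operators themselves, whose generating functions are not smooth.

\abschnitt{Area measures of bodies with bounded curvature}

In this section we derive dimension-free estimates for area measures from the Aleksandrov--Fenchel inequality. Our general reference is Schneider's book \bcite{Schn14}.

We write $\mu(f)=\int f\,d\mu$. Functions on $S^{n-1}$ are taken to be defined in a neighborhood of the sphere, and $\nabla$ is the Euclidean gradient. For a probability measure $\mu$ on $S^{n-1}$, put
\[[f]_\mu^2=\int|\nabla f-\mu(\nabla f)|^2\,d\mu.\]
For $n\times n$ matrices, $\langle G,H\rangle=\frac1n\tr(G^TH)$ and $\|H\|^2=\langle H,H\rangle$. The operator norm is denoted by $\|H\|_{\rm op}$.

Let $K$ have non-empty interior and support function $h$. For $0\le a\le n-1$, put
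\[\nu_a=\frac{\bar S_a(K,\cdot)}{w_a(K)},\qquad x_a=\nu_a(h)=\frac{w_{a+1}(K)}{w_a(K)},\qquad \Sigma_a=n\int uu^T\,d\nu_a(u).\]
We add a superscript $K$ when necessary. Each $\nu_a$ is a probability measure with centroid at the origin, $\nu_0=\sigma$, and $\tr\Sigma_a=n$. The Aleksandrov--Fenchel inequality gives $w_1(K)=x_0\ge x_1\ge\dots\ge x_{n-1}$. If $w_1(K)=1$, then
\[D(K):=1-x_{n-1}\ge0.\]
If $D(K)=0$, then all $w_a(K)$ equal $1$, and $K$ is a ball by the equality case of the isoperimetric inequality.

Suppose now that $h$ is of class $C^3$ and that the principal radii of curvature $r=(r_1,\dots,r_{n-1})$ are positive. Then $\bar S_a(K,\cdot)$ has density $\binom{n-1}{a}^{-1}E_a(r)$ with respect to $\sigma$, where $E_a$ is the $a$th elementary symmetric function. For $a\le n-2$, let $\tau_a(u)$ be the symmetric matrix which annihilates $u$ and has the eigenvalue
\begin{equation}\label{tau}
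\frac{E_a(r|j)}{(n-1-a)E_a(r)}
\end{equation}
in the $j$th principal direction. Here $r|j$ is $r$ with $r_j$ omitted, so $\tr\tau_a=1$. The Newton tensors of $D^2h$ are divergence free, and integration by parts gives the classical formula
\begin{equation}\label{parts}
\frac{\bar V(f_1,f_2,K[a],B[n-2-a])}{w_a(K)}=\int\big(f_1f_2-\nabla f_1\cdot\tau_a\nabla f_2\big)\,d\nu_a
\end{equation}
for $C^2$ functions (see, e.g., \bcite{CS,SvH}). The left side vanishes if $f_2$ is linear. Hence
\begin{equation}\label{stein}
\int f(u)\,u\,d\nu_a(u)=\int\tau_a\nabla f\,d\nu_a.
\end{equation}

\begin{lem}\label{cov}
Let $K$ have a $C^3$ support function, $w_1(K)\le1$, and all radii of curvature at least $\rho$. Then $\|\Sigma_a\|_{\rm op}\le\min\{n/(n-a),C(\rho)\}$ for $0\le a\le n-1$.
\end{lem}
{\it Proof.} Fix a unit vector $e$ and let $t=u\cdot e$. For $a\le n-2$, (\ref{stein}) gives $\nu_a(t^2)=\nu_a(e\cdot\tau_ae)$. From $E_a(r|j)\le E_a(r)$ we get $\nu_a(t^2)\le(1-\nu_a(t^2))/(n-1-a)$, that is, $\nu_a(t^2)\le1/(n-a)$. From $E_a(r|j)\le E_{a+1}(r)/\rho$ we get
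\begin{equation}\label{second}
\nu_a(t^2)\le\frac{x_a}{\rho(a+1)}\le\frac1{\rho(a+1)}.
\end{equation}
As $\max\{n-a,a+1\}\ge n/2$, this settles the case $a\le n-2$.

For $a=n-1$ the bound $n$ is trivial. Let $K_s$ have support function $h-s$ on $S^{n-1}$. The Steiner formula yields
\[\bar S_{n-1}(K,\cdot)=\bar S_{n-1}(K_{\rho/2},\cdot)+(n-1)\int_0^{\rho/2}\bar S_{n-2}(K_s,\cdot)\,ds.\]
Since $\frac{d}{ds}w_{n-1}(K_s)=-(n-1)w_{n-2}(K_s)\le-(n-1)w_{n-1}(K_s)$, the first summand has mass at most $e^{-(n-1)\rho/2}w_{n-1}(K)$. Applying (\ref{second}) to $K_s$, with $\rho/2$ in place of $\rho$, we obtain
\[\nu_{n-1}(t^2)\le e^{-(n-1)\rho/2}+\frac{2}{\rho(n-1)}\le\frac{C(\rho)}n.\]
\ende

Let $\mathcal K(\rho,R)$ be the set of bodies with a $C^3$ support function, $w_1=1$, and all radii of curvature in $[\rho,R]$. In the remaining lemmas of Sections 3 and 4, the constants $C$ and $c_0$ depend only on $\rho$ and $R$. The reading of the Aleksandrov--Fenchel inequality as a Poincar\'e inequality in the next proof goes back to Hilbert; see \bcite{CS,SvH}.

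\begin{lem}\label{poi}
Let $K\in\mathcal K(\rho,R)$ and let $f$ be of class $C^1$. Then
\begin{align}
\Var_{\nu_a}f&\le\frac Cn\,\nu_a(|\nabla f|^2),&&a\le n-1,\label{P}\\
|\nu_{a+1}(f)-\nu_a(f)|^2&\le\frac Cn\,(x_a-x_{a+1})\,[f]_{\nu_a}^2,&&a\le n-2,\label{step}\\
|\nu_a(f)-\sigma(f)|^2&\le C\,D(K)\max_b\,[f]_{\nu_b}^2,&&a\le n-1.\label{total}
\end{align}
\end{lem}
{\it Proof.} By approximation we may assume that $f\in C^2$. Let $a\le n-2$. Any two of the numbers (\ref{tau}) have ratio at most $R/\rho$, so
\begin{equation}\label{taubound}
\|\tau_a\|_{\rm op}\le C/n.
\end{equation}
By the Aleksandrov--Fenchel inequality, the form
\[Q(f_1,f_2)=\nu_a(f_1)\nu_a(f_2)-\frac{\bar V(f_1,f_2,K[a],B[n-2-a])}{w_a(K)}\]
is positive semi-definite. By (\ref{parts}), $Q(f,f)=\nu_a(\nabla f\cdot\tau_a\nabla f)-\Var_{\nu_a}f$. This proves (\ref{P}) for $a\le n-2$. The density of $\bar S_{n-1}(K,\cdot)$ with respect to $\bar S_{n-2}(K,\cdot)$ is the harmonic mean of the radii and lies in $[\rho,R]$. So (\ref{P}) holds for $a=n-1$ as well.

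Adding a linear function to $f$ does not change $Q(f,f)$, whence $Q(f,f)\le\frac Cn[f]_{\nu_a}^2$. Moreover,
\[Q(f,h)=x_a\big(\nu_a(f)-\nu_{a+1}(f)\big),\qquad Q(h,h)=x_a(x_a-x_{a+1}),\]
and $x_a\ge\rho$ because $\rho B$ is a summand of $K$. The Cauchy--Schwarz inequality for $Q$ gives (\ref{step}). Summing over $a$ and using Cauchy--Schwarz again gives (\ref{total}).
\ende

We record some consequences. Let $\mu$ be any of the measures $\nu_a$ and $e$ a unit vector. By (\ref{P}), $\mu((u\cdot e)^2)\le C/n$, and therefore
\begin{equation}\label{bessel}
\Big|\int f(u)\,u\,d\mu(u)\Big|^2\le\frac Cn\,\mu(f^2).
\end{equation}
A Poincar\'e inequality implies exponential integrability of Lipschitz functions \bcite{GM}. So there is $c_0>0$ with
\begin{equation}\label{exp}
\int\exp\big(4c_0\sqrt n\,|u\cdot e|\big)\,d\mu(u)\le C.
\end{equation}
Since $K$ has diameter at most $2R$, (\ref{step}) with $f=h$ gives $x_a-x_{a+1}\le C/n$. Thus
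\begin{equation}\label{last}
|\nu_{n-1}(f)-\nu_{n-2}(f)|\le\frac Cn\max_{S^{n-1}}|\nabla f|.
\end{equation}
Finally, for symmetric $H$ and $f(u)=u\cdot Hu$ we have $\nu_a(f)=\langle H,\Sigma_a\rangle$ and $[f]_\mu\le C\|H\|$. Hence (\ref{total}) and (\ref{step}) yield
\begin{equation}\label{sig}
\|\Sigma_a-I\|^2\le C\,D(K),\qquad\|\Sigma_{a+1}-\Sigma_a\|^2\le C\,D(K)/n.
\end{equation}

The last lemma of this section comes from the behavior of mixed volumes under linear maps.

\begin{lem}\label{matrix}
Let $K\in\mathcal K(\rho,R)$ and $1\le i\le n-1$. Put $\lambda=(n-1-i)/n$ and $N=n\int\nabla h(u)\,u^T\,d\nu_i(u)$. Then $\|N\|_{\rm op}\le C$ and
\[\big\|(1-\lambda)N+\lambda x_i\Sigma_i-x_iI\big\|\le C\sqrt{D(K)/n}.\]
\end{lem}
{\it Proof.} By (\ref{P}), $\Var_{\nu_i}(e\cdot\nabla h)\le C/n$ for every unit vector $e$. As $\nu_i$ is centered, (\ref{bessel}) gives the first claim. For $A=I+\varepsilon H$ and small $\varepsilon$,
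\[\bar V(AK[i+1],B[n-1-i])=\det A\cdot\bar V(K[i+1],A^{-1}B[n-1-i]).\]
Differentiating at $\varepsilon=0$ and dividing by $w_i(K)$, we get
\[(i+1)\,\nu_i(u\cdot H\nabla h)=x_i\big(\tr H-(n-1-i)\,\nu_{i+1}(u\cdot Hu)\big),\]
where the last term is absent if $i=n-1$. Since $H$ is arbitrary, $(1-\lambda)N+\lambda x_i\Sigma_{i+1}=x_iI$. Now use (\ref{sig}).
\ende

\abschnitt{Spherical convolutions in high dimensions}

Here we first give examples of regular valuations and then prove three estimates for convolutions of area measures. For $g\in C^2([-1,1])$, we write
\[\gamma(s)=g(s/\sqrt n),\qquad\eta(s)=\gamma(s)-s\gamma'(s),\qquad S=\sqrt n\,u\cdot v.\]
Let $h$ be the $1$-homogeneous extension of $u\mapsto\int g(u\cdot v)\,d\mu(v)$. For orthogonal unit vectors $u$ and $e$, direct differentiation gives
\begin{align}
\nabla h(u)&=\int\big(\eta(S)\,u+\sqrt n\,\gamma'(S)\,v\big)\,d\mu(v),\label{grad}\\
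e\cdot D^2h(u)\,e&=\int\big(\eta(S)+n(e\cdot v)^2\gamma''(S)\big)\,d\mu(v).\label{hess}
\end{align}

\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] Fix $g\in C^3([-1,1])$ such that $u\mapsto g(u\cdot e)$ is the support function of a body of revolution with positive radii of curvature. After normalization, $g$ generates $\rho$-regular valuations of all degrees in all dimensions, with $\rho$ depending only on $g$.

\item[(b)] Let $g$ be the support function of an arbitrary body of revolution, with spherical mean $1$. After a translation, $g(1)=g(-1)$ and
\[g(t)=\max_{(y,z)\in A}\big(yt+z\sqrt{1-t^2}\big)\]
for a compact set $A\subseteq[-g(1),g(1)]\times[0,g(0)]$. Integrating the inequalities $g(t)\ge g(1)|t|$ and $g(t)+g(-t)\ge2g(0)\sqrt{1-t^2}$ shows that $g(1)=O(\sqrt n)$ and $g(0)\le2$. So $\gamma_0(s)=\max_A(ys/\sqrt n+z)$ is convex with Lipschitz constant $O(1)$, and
\[\gamma_0-s\gamma_0'\ge0\ \text{ a.e.},\qquad|\gamma_0(\sqrt n\,t)-g(t)|\le2t^2.\]
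For $0<\varepsilon\le1$ and a standard Gaussian $Z$, put $\gamma_\varepsilon(s)=\E\gamma_0(s+\varepsilon Z)+\varepsilon$. Then $0\le\gamma_\varepsilon''=O(\varepsilon^{-1})$ and $\gamma_\varepsilon'''=O(\varepsilon^{-2})$. Since $\gamma_0'$ is non-decreasing,
\[\gamma_\varepsilon-s\gamma_\varepsilon'\ge\varepsilon\,\E[Z\gamma_0'(s+\varepsilon Z)]+\varepsilon\ge\varepsilon.\]
By (\ref{hess}), the normalization of $\gamma_\varepsilon(\sqrt n\,t)$ generates a $c\varepsilon^2$-regular valuation of every degree, with $c>0$ absolute. Its distance from $g$ in $L^1(\sigma)$ is $O(\varepsilon+1/n)$.

\item[(c)] Let $g(t)=1+\frac{n-i}{4n}(1-nt^2)$. By approximation, the bound $\|\Sigma_i\|_{\rm op}\le n/(n-i)$ of Lemma \ref{cov} holds for all bodies of dimension at least $i$. So, by (\ref{hess}), $g$ generates a $\frac12$-regular valuation of degree $i$. If $n-i\ge6$, then $g(1)=g(-1)<0$, and $g$ is not a support function.
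\end{enumerate}

For the rest of this section let $K,L\in\mathcal K(\rho,R)$. Let $\mathcal M$ be the set of all measures $\nu_a^K$ and $\nu_a^L$, $0\le a\le n-1$, and put
\[D=D(K)+D(L),\qquad[f]=\max_{\mu\in\mathcal M}\,[f]_\mu.\]

Our first estimate is a central limit theorem. For log-concave measures, the asymptotic normality of inner products was related to the Poincar\'e inequality by Jiang, Lee, and Vempala \bcite{JLV}. We use Stein's method, with (\ref{stein}) supplying the Stein kernel.

\begin{lem}\label{clt}
Let $u,v$ be independent random vectors with laws in $\mathcal M$, let $\|H\|_{\rm op}\le1$, and put $T=\sqrt n\,v\cdot Hu$. Then, for all $\xi\in\mathbb R$,
\[\big|\E\, e^{\sqrt{-1}\,\xi T}-e^{-\xi^2\E T^2/2}\big|\le C(1+|\xi|)^3/\sqrt n.\]
\end{lem}
{\it Proof.} Let $y=\sqrt n\,H^Tv$ and $G=\E\,yy^T$. Then $T=u\cdot y$, $|y|\le\sqrt n$, $\|G\|_{\rm op}\le C$, and $\E T^2=\E\,u\cdot Gu$. By (\ref{last}), we may assume that $u$ has law $\nu_a$ with $a\le n-2$. Let $\tau=\tau_a(u)$ and $\phi(s)=e^{\sqrt{-1}\,\xi s}$. Applying (\ref{stein}) for fixed $v$ to $\phi(T)$ and to the coordinates of $\phi'(T)Gu$, we obtain
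\begin{align*}
\E[T\phi(T)]&=\E[\phi'(T)\,y\cdot\tau y],\\
\E[\phi'(T)\,u\cdot Gu]&=\E[\phi'(T)\tr(\tau G)]+\E[\phi''(T)\,Gu\cdot\tau y].
\end{align*}
For fixed $u$, the function $v\mapsto y\cdot\tau y$ has mean $\tr(\tau G)$. By (\ref{taubound}), its gradient is bounded by $C$, so its variance is at most $C/n$. Likewise, $u\cdot Gu$ has variance at most $C/n$. Finally, $|Gu\cdot\tau y|\le C/\sqrt n$. Therefore
\[\big|\E[T\phi(T)]-\E T^2\;\E\phi'(T)\big|\le C(|\xi|+\xi^2)/\sqrt n.\]
The left side is $|\chi'(\xi)+\xi\,\E T^2\chi(\xi)|$, where $\chi$ is the characteristic function of $T$. Integration gives the claim.
\ende

Let $\mathcal H_l$ be the space of harmonic polynomials homogeneous of degree $l$, with the norm $\|\cdot\|_2$ of $L^2(\sigma)$, and let $\pi_l\mu\in\mathcal H_l$ be the component of degree $l$ of a measure $\mu$ (see \bcite{Gro}). For $Y\in\mathcal H_l$, the derivatives $\partial_jY$ lie in $\mathcal H_{l-1}$, and
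\begin{equation}\label{deriv}
\sum_j\|\partial_jY\|_2^2=l(n+2l-2)\|Y\|_2^2.
\end{equation}
The next proof iterates the Poincar\'e inequality, as is customary in the study of concentration of polynomials.

\begin{lem}\label{harm}
For $l\ge3$ and $\mu\in\mathcal M$,
\[n^{-l}\,[\pi_l\mu]^2\le C_l\,D\,(D+1/n),\]
where $C_l$ depends only on $l$, $\rho$, and $R$.
\end{lem}
{\it Proof.} Let $b_l=\max_{\mu\in\mathcal M}\|\pi_l\mu\|_2^2$ and $B_l=b_0+\dots+b_l$. Then $B_0=B_1=1$. For $Y\in\mathcal H_l$, (\ref{P}) gives
\[\mu(Y^2)\le b_l\|Y\|_2^2+\frac Cn\sum_j\mu\big((\partial_jY)^2\big).\]
By (\ref{deriv}) and induction, $\mu(Y^2)\le C_lB_l\|Y\|_2^2$. For $l\ge2$, another application of (\ref{P}) and (\ref{deriv}) yields
\begin{equation}\label{Y}
[Y]_\mu^2\le\frac Cn\sum_{j,k}\mu\big((\partial_j\partial_kY)^2\big)\le C_l\,nB_{l-2}\|Y\|_2^2.
\end{equation}
Hence (\ref{total}) shows that $b_l\le C_l\,nDB_{l-2}$, and by induction $B_l\le C_l(1+nD)^{\lfloor l/2\rfloor}$. With $k=\lfloor l/2\rfloor$, (\ref{Y}) now gives
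\[n^{-l}[\pi_l\mu]^2\le C_l\,n^{2-l}DB_{l-2}^2\le C_l\,D\,n^{2k-l}(D+1/n)^{2k-2}.\]
For $l=3$ the right side is $C_lD/n$. For $l\ge4$ use $k\ge2$ and $D\le2$.
\ende

The third estimate controls the error made in replacing a kernel by a polynomial.

\begin{lem}\label{rem}
Let $\varphi\in C^2(\mathbb R)$ satisfy $|\varphi''(s)|\le\varepsilon e^{c_0|s|}$. Let $\nu\in\mathcal M$ and
\[F(u)=\int\varphi(\sqrt n\,u\cdot v)\,d(\nu-\sigma)(v),\qquad u\in\mathbb R^n.\]
Then $[F]\le C\varepsilon\sqrt D$.
\end{lem}
{\it Proof.} Fix $\mu\in\mathcal M$ and a continuous vector field $\zeta$ with $\mu(|\zeta|^2)=1$. Then $\mu(\zeta\cdot\nabla F)=\nu(\psi)-\sigma(\psi)$, where
\[\psi(v)=\sqrt n\int\varphi'(S)\,v\cdot\zeta(u)\,d\mu(u).\]
By duality and (\ref{total}), it suffices to show that $[\psi]_{\mu'}\le C\varepsilon$ for all $\mu'\in\mathcal M$. We have $\nabla\psi=X+W$, where
\[X(v)=n\int\varphi''(S)\,(v\cdot\zeta)\,u\,d\mu(u),\qquad W(v)=\sqrt n\int\varphi'(S)\,\zeta\,d\mu(u).\]
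For each fixed $u$, (\ref{exp}) and the Cauchy--Schwarz inequality give
\[\int\varphi''(S)^2\,d\mu'(v)\le C\varepsilon^2,\qquad n\int\varphi''(S)^2(v\cdot\zeta(u))^2\,d\mu'(v)\le C\varepsilon^2|\zeta(u)|^2.\]
By (\ref{bessel}), $|X(v)|^2\le Cn\int\varphi''(S)^2(v\cdot\zeta)^2d\mu$, so $\mu'(|X|^2)\le C\varepsilon^2$. The coordinates of $W$ satisfy $\nabla W_j=n\int\varphi''(S)\zeta_j\,u\,d\mu$. Hence, by (\ref{P}) and (\ref{bessel}),
\[\sum_j\Var_{\mu'}W_j\le C\sum_j\iint\varphi''(S)^2\zeta_j^2\,d\mu\,d\mu'\le C\varepsilon^2.\]
\ende

\abschnitt{Proof of the main results}

\noindent{\it Proof of Theorem \ref{main}.} Balls are clearly solutions. Fix $\rho$ and suppose that for infinitely many $n$ there are a degree $i$, a $\rho$-regular $\Phi\in\mathbf{MVal}_i$, and a solution $K$ which is not a ball. We suppress the dependence of these objects on $n$ and put $m=n-i$ and $\lambda=(m-1)/n$.

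Since $w_i(K)>0$, condition (i) of the definition shows that $\Phi K$ and $\Phi^2K$, and thus $K$, have non-empty interior. Normalize $w_1(K)=1$ and put $L=\Phi K/w_i(K)$, $\nu=\nu_i^K$, and $\nu'=\nu_i^L$. After a translation of $K$, the support functions of $K$ and $L$ satisfy
\begin{equation}\label{pair}
h_K(u)=\int g(u\cdot v)\,d\nu'(v),\qquad h_L(v)=\int g(u\cdot v)\,d\nu(u).
\end{equation}
They are of class $C^3$, and both bodies have radii of curvature at least $\rho$.

We may assume that $g'(0)=0$. Extend $\gamma$ to a $C^2$ function on $\mathbb R$ by keeping $\gamma''$ constant on $(-\infty,-\sqrt n]$ and on $[\sqrt n,\infty)$. Then $\gamma''$ is bounded by $1/\rho$ and has Lipschitz constant at most $1/\rho$. As $g$ has spherical mean $1$, we get $|\gamma(0)-1|\le1/(2\rho)$, and so $|\eta(s)|\le C(\rho)(1+s^2)$. Lemma \ref{cov} and (\ref{hess}) now show that $K,L\in\mathcal K(\rho,R)$ for some $R=R(\rho)$. Thus Sections 3 and 4 apply, and $D>0$.

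Let $\Sigma=\Sigma_i^K$ and $\Sigma'=\Sigma_i^L$, and let $N,N'$ be the matrices of Lemma \ref{matrix} for $K,L$. By (\ref{pair}),
\[x:=x_i^K=\iint g(u\cdot v)\,d\nu\,d\nu'=x_i^L\in[\rho,1].\]
Passing to a subsequence, we may assume that $m$ is constant or tends to infinity, that
\[\lambda\to\lambda_*,\qquad x\to x_*,\qquad\langle\Sigma,\Sigma'\rangle\to\omega^2\quad(\omega\ge0),\]
and that $\gamma\to\gamma_*$ in $C^2$ on compact sets. With a standard Gaussian $Z$ and $\eta_*=\gamma_*-s\gamma_*'$, define
\[\alpha=\E\,\eta_*(\omega Z),\qquad\beta=\E\,\gamma_*''(\omega Z).\]
From now on, constants may depend on the sequence, but not on $n$.

\vspace{0.3cm}
\noindent{\it Step 1. We have}
\begin{equation}\label{ab}
\alpha\ge\rho\qquad\text{\it and}\qquad\beta\ge-\lambda_*(\alpha-\rho).
\end{equation}
Let $K_0$ be a ball in an $i$-dimensional subspace $U$. Its normalized area measure of order $i$ is uniform on the unit sphere of $U^\perp$, and $\Phi K_0/w_i(K_0)$ has radii of curvature at least $\rho$. We apply (\ref{hess}) at $u=\sqrt y\,u_1+\sqrt{1-y}\,u_2$, with $y\in[0,1]$ and unit vectors $u_1\in U^\perp$, $u_2\in U$. Let $\theta$ be uniform on $S^{m-1}$. Choosing first $e\in U\cap u_2^\perp$, which is possible as $i\ge2$, and then $e\in U^\perp\cap u_1^\perp$, we obtain
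\[\E\,\eta(\sqrt{ny}\,\theta_1)\ge\rho,\qquad\E\big[\eta(\sqrt{ny}\,\theta_1)+n\theta_2^2\,\gamma''(\sqrt{ny}\,\theta_1)\big]\ge\rho.\]
If $m=1$, we take the second $e$ in the span of $u_1,u_2$, which replaces $\theta_2^2$ by $1-y$.

Suppose that $m\to\infty$. Take $y=\frac mn\langle\Sigma,\Sigma'\rangle$, which is at most $1$ by Lemma \ref{cov}, and multiply the second inequality by $m/n$. The vector $\sqrt m\,(\theta_1,\theta_2)$ converges in law to a standard Gaussian vector and has bounded moments. So (\ref{ab}) follows in the limit.

Suppose that $m$ is constant, so that $\lambda_*=0$. Taking $y=t^2/n$, we find for all $t\ge0$ that $\E\,\eta_*(t\theta_1)\ge\rho$ and $\E\,\theta_2^2\gamma_*''(t\theta_1)\ge0$, without the factor $\theta_2^2$ if $m=1$. Let $\Gamma$ be a standard Gaussian vector in $\mathbb R^m$. Put $t=\omega|\Gamma|$, multiply the second inequality by $|\Gamma|^2$ if $m\ge2$, and take expectations. This gives $\alpha\ge\rho$ and $\beta\ge0$.

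\vspace{0.3cm}
\noindent{\it Step 2. For large $n$ we have $\|\Sigma-I\|+\|\Sigma'-I\|\le C\delta$, where}
\[\delta=\|N-(\alpha I+\beta\Sigma')\Sigma\|+\|N'-(\alpha I+\beta\Sigma)\Sigma'\|+\sqrt{D/n}.\]
Put $\alpha_1=(1-\lambda)\alpha+\lambda x\ge\rho$. Lemma \ref{matrix} for $K$, and its transpose for $L$, show that the matrices
\[\alpha_1\Sigma+(1-\lambda)\beta\Sigma'\Sigma-xI\qquad\text{and}\qquad\alpha_1\Sigma'+(1-\lambda)\beta\Sigma'\Sigma-xI\]
have norm at most $C\delta$. Subtraction gives $\|\Sigma-\Sigma'\|\le C\delta$. As $\|\Sigma\|_{\rm op}\le C$, it follows that $\|P(\Sigma)\|\le C\delta$, where
\[P(t)=(1-\lambda)\,t\,(\alpha+\beta t)+x(\lambda t-1).\]

The limit $P_*$ of these polynomials has at most one zero in $J=\{t\ge0:\lambda_*t\le1\}$, and this zero is simple. Indeed, if $(1-\lambda_*)\beta\ge0$, then $P_*'\ge\rho$ on $J$. Otherwise (\ref{ab}) gives $0<\lambda_*<1$ and
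\[P_*(0)=-x_*<0<(1-\lambda_*)\lambda_*^{-2}(\lambda_*\alpha+\beta)=P_*(1/\lambda_*),\]
and the claim follows because $P_*$ is quadratic.

By Lemma \ref{cov}, the eigenvalues $t_1,\dots,t_n$ of $\Sigma$ lie in $[0,\min\{C,n/m\}]$, so their limit points lie in $J$. Hence, for large $n$,
\[|t_j-t_k|\le C\big(|P(t_j)|+|P(t_k)|\big)\qquad\text{for all }j,k.\]
For if there were no such constant, a subsequence of violating pairs would converge either to two distinct zeros of $P_*$ in $J$ or to a double zero. Since $\tr\Sigma=n$, we conclude that
\[\|\Sigma-I\|^2=\frac1{2n^2}\sum_{j,k}(t_j-t_k)^2\le C\|P(\Sigma)\|^2\le C\delta^2.\]
Together with $\|\Sigma-\Sigma'\|\le C\delta$, this proves Step 2.

\vspace{0.3cm}
\noindent{\it Step 3. We have $D\to0$, $\omega=1$, and $\alpha+\beta=1$.}

\vspace{0.1cm}
\noindent Let $u,v$ be independent with laws $\nu,\nu'$. The matrix $H=N-(\alpha I+\beta\Sigma')\Sigma$ has bounded operator norm. With $T=\sqrt n\,v\cdot Hu$, (\ref{grad}) gives
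\[\langle H,N\rangle=\E[\eta(S)\,u\cdot Hu]+\E[\gamma'(S)\,T].\]
Moreover, $\E S^2=\langle\Sigma,\Sigma'\rangle$ and $\E[ST]=\langle H,\Sigma'\Sigma\rangle$. Pass to a subsequence along which the covariance matrix of $(S,T)$ converges. By Lemma \ref{clt}, applied to linear combinations of $I$ and $H$, the pair $(S,T)$ converges in law to a centered Gaussian vector. All its moments are bounded, by (\ref{exp}). Gaussian integration by parts therefore yields
\[\E[\gamma'(S)\,T]=\beta\langle H,\Sigma'\Sigma\rangle+o(1).\]
By (\ref{P}), $u\cdot Hu$ has variance $O(1/n)$, so that
\[\E[\eta(S)\,u\cdot Hu]=\alpha\langle H,\Sigma\rangle+o(1).\]
These relations say that $\|H\|^2\to0$. The same holds with $K$ and $L$ interchanged, so $\delta\to0$.

By Step 2, $\|\Sigma-I\|+\|\Sigma'-I\|\to0$. Hence $\omega=1$. Since $g$ has spherical mean $1$, we have $\E\gamma_*(Z)=1$, and integration by parts gives $\alpha=1-\beta$. Now let $u$ have law $\nu_{n-1}^K$ instead. Then $\E S^2=\langle\Sigma_{n-1}^K,\Sigma'\rangle\to1$, and by (\ref{pair}) and Lemma \ref{clt},
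\[1-D(K)=\nu_{n-1}^K(h_K)=\E\gamma(S)\to\E\gamma_*(Z)=1.\]
In the same way, $D(L)\to0$.

\vspace{0.3cm}
\noindent{\it Step 4. Let $q(u)=\frac\beta2\,u\cdot(\Sigma'-I)u$ and $0<\varepsilon\le1$. For large $n$, there is a $C^1$ function $f$ such that}
\begin{equation}\label{exph}
h_K=1+q+f\ \text{ \it on }S^{n-1},\qquad[f]\le C\varepsilon\sqrt D.
\end{equation}
Here and below, $C$ does not depend on $\varepsilon$.

The functions $s^ke^{-c_0|s|}$ span a dense subspace of $C_0(\mathbb R)$. Indeed, if a finite measure $\mu$ annihilates them, then the Fourier transform of $e^{-c_0|s|}d\mu$ is analytic in a strip and vanishes to infinite order at $0$, so $\mu=0$. Thus there is a polynomial $p$, independent of $n$, with $|\gamma_*''-p''|\le\varepsilon e^{c_0|s|}$. For large $n$, the function $\varphi=\gamma-p$ satisfies $|\varphi''|\le2\varepsilon e^{c_0|s|}$.

Let $F$ be the function of Lemma \ref{rem} for $\varphi$ and $\nu'$, so that $[F]\le C\varepsilon\sqrt D$. Let $c_l$ be the multipliers of the kernel $p(\sqrt n\,u\cdot v)$. By (\ref{pair}), the Funk--Hecke theorem, and $\pi_1\nu'=0$,
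\[h_K=1+F+\sum_{l=2}^{\deg p}c_l\,\pi_l\nu'\qquad\text{on }S^{n-1}.\]
Parseval's identity shows that $\sum_lc_l^2\dim\mathcal H_l=\int p(S)^2d\sigma(v)$, which is bounded in $n$. Hence $c_l=O(n^{-l/2})$ for each $l$. By Lemma \ref{harm} and Step 3, $[c_l\pi_l\nu']=o(\sqrt D)$ for $l\ge3$. For $l=2$,
\[\pi_2\nu'(u)=\frac{n+2}2\,u\cdot(\Sigma'-I)u,\qquad(n-1)c_2=\int p(S)(S^2-1)\,d\sigma(v)\to\E p''(Z).\]
Since $|\E p''(Z)-\beta|\le C\varepsilon$, (\ref{sig}) gives $[c_2\pi_2\nu'-q]\le C\varepsilon\sqrt D$ for large $n$. This proves (\ref{exph}).

\vspace{0.3cm}
\noindent{\it Step 5. Conclusion.}

\vspace{0.1cm}
\noindent A translation of $K$ adds a linear function to $f$ and changes neither $N$ nor $[f]$. So we may assume that $\nu(\nabla f)=0$. By (\ref{exph}), the homogeneity of $h_K$, and $\alpha+\beta=1$,
\[\nabla h_K(u)-(\alpha I+\beta\Sigma')u=\big(\nabla f-(u\cdot\nabla f)u\big)+(f-q)\,u,\qquad u\in S^{n-1}.\]
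The first term on the right has norm at most $C\varepsilon\sqrt D$ in $L^2(\nu)$. Further, $\sigma(q)=\sigma(f)=0$ and $[f-q]\le C\sqrt D$. Thus $|\nu(f-q)|\le CD$ by (\ref{total}). As $\nu(\nabla f-\nabla q)=0$, (\ref{P}) gives $\Var_\nu(f-q)\le CD/n$. So the second term has norm $o(\sqrt D)$. Applying (\ref{bessel}) to each coordinate, we obtain for large $n$,
\[\|N-(\alpha I+\beta\Sigma')\Sigma\|^2\le C\int\big|\nabla h_K(u)-(\alpha I+\beta\Sigma')u\big|^2d\nu(u)\le C\varepsilon^2D.\]
The same argument applies to $L$. Hence $\delta\le C\varepsilon\sqrt D$, and Step 2 gives $[q]\le C\|\Sigma'-I\|\le C\varepsilon\sqrt D$. Finally, by (\ref{exph}) and (\ref{total}),
\[D(K)=\sigma(q+f)-\nu_{n-1}^K(q+f)\le C\sqrt D\,[q+f]\le C\varepsilon D.\]
Adding the corresponding estimate for $L$, we get $D\le C\varepsilon D$ for all large $n$. For small $\varepsilon$ this contradicts $D>0$.
\ende

Theorem \ref{dyn} now follows by the class reduction argument of \bcite{Schn87,Lut}, which was extended to Minkowski valuations in \bcite{OS}.

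\vspace{0.3cm}
\noindent{\it Proof of Theorem \ref{dyn}.} For $K$ with non-empty interior, let
\[\mathcal R(K)=\frac{w_{i+1}(\Phi K)}{w_{i+1}(K)^i}.\]
This functional is continuous and invariant under homotheties. By (\ref{rep}), Fubini's theorem, and the Minkowski inequality for quermassintegrals (see \bcite{Schn14}),
\begin{align*}
w_{i+1}(\Phi K)&=\int h(\Phi K,\cdot)\,d\bar S_i(\Phi K,\cdot)=\int h(\Phi^2K,\cdot)\,d\bar S_i(K,\cdot)\\
&\ge w_{i+1}(\Phi^2K)^{\frac1{i+1}}\,w_{i+1}(K)^{\frac i{i+1}},
\end{align*}
with equality if and only if $\Phi^2K$ and $K$ are homothetic. By Theorem \ref{main}, therefore,
\begin{equation}\label{red}
\mathcal R(\Phi K)\le\mathcal R(K),\quad\text{with equality only for balls.}
\end{equation}

Let $\mathcal X$ be the compact set of bodies which have $w_1=1$, Steiner point at the origin, and $\rho B$ as a summand. The map $\widehat\Phi K=\Phi K/w_i(K)$ is continuous on bodies of dimension at least $i$. It takes values in $\mathcal X$, since area measures are centered. For such a body $K$, the sequence $\mathcal R(\widehat\Phi^kK)$, $k\ge1$, is non-increasing. So every limit point $M$ of $(\widehat\Phi^kK)$ satisfies $\mathcal R(\Phi M)=\mathcal R(M)$, and $M=B$ by (\ref{red}). This proves (i).

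If $K$ has non-empty interior, it follows that $\mathcal R(K)\ge\mathcal R(\Phi K)\ge\mathcal R(B)=1$. By (\ref{red}), $\mathcal R(K)=1$ only if $K$ is a ball. This proves (ii).
\ende

\end{document}
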